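\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\R^{n\times n}_{\mathrm{sym}}}
\newcommand{\Ln}{\mathcal{L}^n}
\newcommand{\Lm}{\mathcal{L}^{n-1}}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\res}{\mathbin{\llcorner}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\renewcommand\theenumi{(\roman{enumi})}
\renewcommand\labelenumi{\theenumi}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\Large Integral representation on $BV$ and $BD$\\[1mm]
without continuity assumptions}\\[5mm]
Claude. Autonomous unpublished manuscript\\[5mm]
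\begin{minipage}[c]{0.85\textwidth}
We show that every local, lower semicontinuous functional with linear growth on $BD(\Omega)$ or on $BV(\Omega;\R^N)$ which is invariant under addition of constants is an integral functional on the whole space. The dimension is arbitrary, and we assume no continuity in the space variable, no convexity and no invariance under rotations. The Cantor term turns out to be always convex. As a consequence, $\Gamma$-limits of energies with linear growth and measurable coefficients are again integral functionals. The proof rests on a decomposition of the Cantor part of a $BD$ function which replaces the coarea formula, and on a pointwise formula for the duality between stress and strain.
\end{minipage}
\end{center}

\section{Introduction}

A sequence of integral energies can be shown to have a $\Gamma$-convergent subsequence by soft arguments, but the limit is then only an abstract function $F(u,A)$ of a field $u$ and of a set $A$. One knows that $F$ is local, lower semicontinuous in $u$ and a measure in $A$, and that it inherits the growth of the sequence. The integral representation problem asks whether these properties force $F$ to be an integral. Since nothing is known in advance about the way a $\Gamma$-limit depends on the point $x$, one wants an answer that requires no regularity in $x$.

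The question goes back to De Giorgi's work on functionals of area type \cite{DG}. It has such an answer whenever the derivative has no Cantor part. This is the case in Sobolev spaces and in $SBV^p$ \cite{BuDM,BFLM}, and for functionals with linear growth restricted to $SBD$ \cite{ET}. For $SBD^p$ it was settled in the plane by Conti, Focardi and Iurlano \cite{CFI}, whose result was extended to $GSBD^p$ in any dimension in \cite{CFS}, using the Korn inequality of \cite{CCS}.

Energies with linear growth, such as those of perfect plasticity, are however coercive only on the full spaces $BV$ and $BD$. Recall that $u\in L^1(\Omega;\R^n)$ belongs to $BD(\Omega)$ if its strain $Eu=(Du+Du^T)/2$ is a finite measure. Then
\[
Eu=E^au+E^ju+E^cu=e(u)\Ln+[u]\odot\nu_u\,\Hn\res J_u+E^cu ,
\]
and $u$ has an approximate gradient $\nabla u$ almost everywhere \cite{ACD}. The difficulty is the energy carried by the Cantor part $E^cu$. For scalar functions it was studied in \cite{DM80}, and for scalar convex functionals it was determined by Bouchitt\'e and Dal Maso \cite{BoDM}. The vectorial theorem of Bouchitt\'e, Fonseca and Mascarenhas \cite{BFM} on $BV$ assumes that $F$ is continuous under translations in $x$. The theorem of Caroccia, Focardi and Van Goethem \cite{CFVG} on $BD$ assumes this too, and in addition that $F$ is invariant under rigid motions. Continuity is what allows one to read off the Cantor density from the volume density. It is not preserved by $\Gamma$-convergence, although it can be recovered in homogenization, where the limit does not depend on $x$; see \cite{CDSZ,DMD}. To our knowledge no general representation of the Cantor term was known without it, on $BD$ or for vector-valued $BV$ functions. We prove the following.

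\begin{theorem}\label{t:main}
Let $n\ge2$, let $\Omega\subset\R^n$ be bounded and open, and let $F:BD(\Omega)\times\mathcal B(\Omega)\to[0,\infty)$ satisfy:
\begin{enumerate}
\item $F(u,\cdot)$ is a Borel measure for every $u$;
\item $F(\cdot,A)$ is lower semicontinuous in $L^1(\Omega;\R^n)$ for every open set $A$;
\item $F(u,A)=F(v,A)$ whenever $A$ is open and $u=v$ a.e.\ in $A$;
\item $F(u+c,\cdot)=F(u,\cdot)$ for every constant $c\in\R^n$;
\item $F(u,B)\le\beta\,(\Ln(B)+|Eu|(B))$ for some $\beta>0$ and all $u$, $B$.
\end{enumerate}
Then there are a finite positive measure $\mu$ on $\Omega$ and nonnegative Borel functions $f$ on $\Omega\times\R^{n\times n}$, $g$ on $\Omega\times\R^n\times S^{n-1}$ and $h$ on $\Omega\times\Sym$ such that, for all $u\in BD(\Omega)$ and $B\in\mathcal B(\Omega)$,
\begin{equation}\label{e:rep}
\begin{split}
F(u,B)={}&\int_Bf(x,\nabla u)\,dx+\int_{B\cap J_u}g(x,[u],\nu_u)\,d\Hn\\
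&+\int_Bh\Big(x,\frac{dE^cu}{d\mu}\Big)d\mu+\int_Bh^\infty\Big(x,\frac{dE^c_\perp u}{d|E^c_\perp u|}\Big)d|E^c_\perp u| .
\end{split}
\end{equation}
Here $E^c_\perp u$ is the part of $E^cu$ which is singular with respect to $\mu$. For every $x$ the function $h(x,\cdot)$ is convex, $h(x,\xi)\le\beta|\xi|$, and $h^\infty(x,\xi)=\lim_{t\to\infty}h(x,t\xi)/t$.

The same statement holds on $BV(\Omega;\R^N)$, with $D$ in place of $E$.
\end{theorem}

We write $\mathcal B(\Omega)$ for the Borel subsets of $\Omega$. The second line of \eqref{e:rep} is a convex function of the measure $E^cu$, although $f$ and $g$ need not be convex. It also does not see infinitesimal rotations, although $f$ is allowed to depend on the skew-symmetric part of $\nabla u$; this possibility was pointed out in \cite{CFI} and discussed for linear growth in \cite{CFVG}. The auxiliary measure $\mu$, which already appears in \cite{BoDM}, cannot be dispensed with (Remark~\ref{r:mu}). In contrast to \cite{BFM,CFVG}, we do not allow the energy to depend on the value of $u$.

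The theorem identifies all $\Gamma$-limits of the following energies.

\begin{corollary}\label{c:gamma}
Let $0<\alpha\le\beta$ and let $f_k$, $g_k$ be Borel functions with
\begin{gather*}
\alpha|\xi^{\mathrm{sym}}|\le f_k(x,\xi)\le\beta(1+|\xi^{\mathrm{sym}}|),\\
\alpha|z\odot\nu|\le g_k(x,z,\nu)=g_k(x,-z,-\nu)\le\beta|z\odot\nu| .
\end{gather*}
Set $F_k(u,A)=\int_Af_k(x,\nabla u)\,dx+\int_{A\cap J_u}g_k(x,[u],\nu_u)\,d\Hn$ if $u\in SBD(A)$, and $F_k(u,A)=\infty$ otherwise. Along a subsequence, the $\Gamma$-limit in $L^1$ of $F_k(\cdot,A)$ exists on $BD(\Omega)$ for every open $A\subset\Omega$ and has the form \eqref{e:rep}. The same holds in $BV$.
\end{corollary}

The volume and surface terms are obtained in Section~\ref{s:rep} by the global method of \cite{BFM}. For the Cantor term we do not use a cell formula. The main step, in Section~\ref{s:mix}, shows that any fraction $tE^cw$ of a Cantor strain can be approximated by the restriction of $E^cw$ to a subset, up to a small incompatibility. In $BV$ one would do this with level sets. In $BD$ there is no coarea formula, and one cannot pass through $BV$ functions, which are not norm dense \cite{LN}. We use instead a stopping time argument which follows a slip surface through the scales. Together with lower semicontinuity this gives the convexity of the Cantor term. (For integrands independent of $x$, a related automatic convexity was found by Kirchheim and Kristensen \cite{KK}.) By duality the Cantor term is then a supremum of countably many stress--strain pairings.

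It remains to write these pairings as integrals. If $\sigma\in L^\infty(A;\Sym)$, $\Div\sigma\in L^\infty(A;\R^n)$ and $u\in BD(A)$, the pairing of Kohn and Temam \cite{KT} and Anzellotti \cite{An} is the measure defined by
\begin{equation}\label{e:pair}
\int\varphi\,d[\sigma:Eu]=-\int_A\varphi\,u\cdot\Div\sigma\,dx-\int_A\sigma:(u\odot\nabla\varphi)\,dx
\end{equation}
for $\varphi\in C_c^\infty(A)$. Let $\varrho$ be a standard even mollifier.

\begin{theorem}\label{t:pair}
Let $A\subset\R^n$ be open and $\sigma$ as above, extended by zero. Set $\sigma_k=\sigma*\varrho_{r_k}$ with $r_k=2^{-k^2}$. For every $u\in BD(A)$ and $|Eu|$-a.e.\ $x$,
\[
\frac{d[\sigma:Eu]}{d|Eu|}(x)=\lim_{M\to\infty}\frac1M\sum_{k=1}^M\sigma_k(x):\frac{dEu}{d|Eu|}(x).
\]
In particular, $\sigma$ has a Borel representative $\hat\sigma$, with $|\hat\sigma|\le\|\sigma\|_\infty$ everywhere, such that $[\sigma:Eu]=\hat\sigma:Eu$ for all $u\in BD(A)$.
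\end{theorem}

The point is that one field $\hat\sigma$ serves all $u$. A representative adapted to a given strain is used in plasticity \cite{DDM}, and for scalar $BV$ functions the density is known to be given by Anzellotti's cylindrical averages, see \cite{CDC}. The proof is in Section~\ref{s:pair}. The idea of averaging over scales comes from the study of fractal measures, see \cite{Ho}.

\medskip
We use the following facts, for which we refer to \cite{ACD,Te}, and to \cite{AFP} for $BV$. A rigid motion is an affine map $p$ with $Ep=0$.
\begin{itemize}
\item[(F1)] The measure $|E^cu|$ is singular with respect to $\Ln$ and vanishes on sets which are $\sigma$-finite for $\Hn$ \cite[Proposition 4.4]{ACD}. We say that measures with these two properties are \emph{of Cantor type}.
\item[(F2)] At $|E^cu|$-a.e.\ point, $dE^cu/d|E^cu|=a\odot b$ for some $a,b\in\R^n$ \cite{DPR}.
\item[(F3)] If $Q$ is an open cube of side $\ell$ and $w\in BD(Q)$, there is a rigid motion $p_Q$, with gradient $W_Q$, such that
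\begin{gather*}
\ell^{-1}\|w-p_Q\|_{L^1(Q)}+\|w-p_Q\|_{L^1(\partial Q)}\le c|Ew|(Q),\\
\Ln(\{x\in Q:|\nabla w-W_Q|>t\})\le c\,t^{-1}|Ew|(Q)\qquad\text{for all }t>0 .
\end{gather*}
The second estimate follows from \cite[Theorem 7.4]{ACD}. Moreover $\|z\|_{L^1}\le cr|Ez|(\R^n)$ if $z\in BD(\R^n)$ is supported in a ball of radius $r$.
\end{itemize}
All proofs are written for $BD$. In $BV$ one reads $D$ for $E$, $\otimes$ for $\odot$, $\R^{N\times n}$ for $\Sym$ and constants for rigid motions, and (F2) is Alberti's theorem \cite{Al}. The two further simplifications are noted where they occur.

\section{Decomposition of the Cantor part of a \texorpdfstring{$BD$}{BD} function}\label{s:mix}

This section is devoted to the following result.

\begin{theorem}\label{t:mix}
Let $w\in BD(\Omega)$ and $t\in(0,1)$. There are Borel sets $S_k\subset\Omega$ and functions $z_k\in BD(\Omega)$ such that
\begin{enumerate}
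\item $z_k\to0$ in $L^1(\Omega;\R^n)$;
\item $|Ez_k-(1_{S_k}-t)E^cw|(\Omega)\to0$;
\item $1_{S_k}\to t$ weakly$^*$ in $L^\infty(|E^cw|)$.
\end{enumerate}
\end{theorem}

For a compact set $K$ and a finite $\Sym$-valued measure $m$ on $\R^n$ we consider the seminorm
\[
\|m\|_K=\inf\{|m-Ez|(\R^n):z\in BD(\R^n),\ \spt z\subset K\}\le|m|(\R^n).
\]
Given $P=a\odot b\ne0$, we call a sequence of positive Radon measures $\lambda_j$ on $\R^n$ \emph{almost compatible} if there are $BD$ functions $w_j$, defined on balls which exhaust $\R^n$, such that
\[
\sup_j\lambda_j(B_R)<\infty\quad\text{and}\quad|Ew_j-P\lambda_j|(B_R)\to0\qquad\text{for every }R .
\]
The substitution $w\mapsto G^Tw(G\,\cdot)$, with $G$ an invertible matrix, preserves this notion and replaces $P$ by $G^Ta\odot G^Tb$. The next lemma is essentially known, see \cite{Ri,DPR2}.

\begin{lemma}\label{l:rigid}
Let $\lambda_j$ be almost compatible and converge weakly$^*$ to $\lambda_\infty$.
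\begin{enumerate}
\item After subtraction of rigid motions, $w_j\to w_\infty$ in $L^1_{\mathrm{loc}}$ with $Ew_\infty=P\lambda_\infty$. Moreover $\|\chi P(\lambda_j-\lambda_\infty)\|_{\spt\chi}\to0$ for all $\chi\in C_c^\infty(\R^n)$.
\item One has $\lambda_\infty=\lambda'+\lambda''$, where $\lambda'\ge0$ is invariant under translations orthogonal to $b$, and $\lambda''\ge0$ under translations orthogonal to $a$. If $a$ and $b$ are parallel, one can take $\lambda''=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We normalize $w_j$ to be orthogonal to the rigid motions on $B_1$. By Poincar\'e's inequality the sequence is bounded in $BD(B_R)$ for all $R$, hence precompact in $L^1_{\mathrm{loc}}$. A limit point is determined by its strain $P\lambda_\infty$ and by the normalization. Testing with $z=\chi(w_j-w_\infty)$ completes the proof of (i).

For (ii) we may assume $P=\pm e_1\otimes e_1$ or $P=e_1\odot e_2$. We use the compatibility relations
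\[
\partial_k\partial_lE_{ij}+\partial_i\partial_jE_{kl}=\partial_j\partial_lE_{ik}+\partial_i\partial_kE_{jl}
\]
for $E=P\lambda_\infty$, and the fact that a nonnegative affine function is constant. In the first case they give $\partial_k\partial_l\lambda_\infty=0$ for $k,l\ge2$, so $\lambda_\infty$ depends only on $x_1$. In the second case they give $\partial_k\partial_l\lambda_\infty=0$ for $k,l\ge3$ and $\partial_1\partial_2\lambda_\infty=0$, so $\lambda_\infty=\mu_1(x_1)+\mu_2(x_2)$ with distributions $\mu_1$, $\mu_2$. Since the sum is nonnegative, both terms become nonnegative after a suitable constant is moved from one to the other. In $BV$, $w_\infty$ depends only on $x\cdot b$ and $\lambda''=0$.
\end{proof}

We now show that near any set of positive measure some Cantor strain can be moved from one place to another at negligible cost. This is false for the jump part.

\begin{proposition}\label{p:split}
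Let $w\in BD(\Omega)$ and $\lambda=|E^cw|$. Let $S$ be a Borel set with $\lambda(S)>0$ and let $\eps>0$. There are a Borel function $\phi:\Omega\to[-1,1]$, vanishing outside $S$, and $z\in BD(\Omega)$ such that
\[
0<\int|\phi|\,d\lambda\le60\int\phi^2\,d\lambda,\qquad
|Ez-\phi E^cw|(\Omega)+\|z\|_{L^1(\Omega)}\le\eps\int|\phi|\,d\lambda .
\]
\end{proposition}

\begin{proof}
\emph{Step 1. Reduction to an almost flat slip.}
Write $E^cw=P(\cdot)\lambda$. By Lusin's theorem we may shrink $S$ so that $P(\cdot)$ is continuous on $S$. By (F2), the differentiation theorem and \cite[Theorem 2.5]{Pr}, there is $x_0\in S$ at which $P:=P(x_0)=a\odot b$, the measure $\lambda$ has a nonzero tangent measure, and
\[
|Ew-P\lambda\res S|(B_r(x_0))=o\big(\lambda(B_r(x_0))\big)\qquad\text{as }r\to0 .
\]
Let $\mathcal T$ be the set of weak$^*$ limits of almost compatible sequences of the form
\begin{equation}\label{e:resc}
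\lambda_j=c_j(T_j)_\#(\lambda\res S_j),\qquad T_j(x)=(x-x_j)/r_j,
\end{equation}
with $c_j>0$, Borel sets $S_j\subset S$, $x_j\to x_0$ and $r_j\to0$. It contains the tangent measures at $x_0$, and it is invariant under translations, dilations and multiplication by positive constants. By a diagonal argument it is closed under weak$^*$ convergence.

Take $0\ne\lambda_\infty=\lambda'+\lambda''\in\mathcal T$, decomposed as in Lemma~\ref{l:rigid}. If $\lambda_\infty$ has a nonzero absolutely continuous part, a further blow-up shows that $\Ln\in\mathcal T$. Otherwise $\lambda'$ and $\lambda''$ are both singular, and hence mutually singular by Fubini's theorem. Exchanging $a$ and $b$ if necessary, we have $\lambda'\neq0$, and we blow up at a typical point of $\lambda'$. In both cases we obtain a nonzero element of $\mathcal T$ which is invariant under translations orthogonal to $b$.

A linear change of variables only affects the constant in front of $\eps$. We may therefore assume that $b=e_n$ and $a_n\ne0$. We write $x=(x',x_n)$, so that the measure just found is $\Lm\otimes\mu_1$. Choose $d>0$ with $\mu_1((-d,d))>0$ and $\mu_1(\{\pm d\})=0$. Let $\lambda_j$ as in \eqref{e:resc} converge to $\Lm\otimes\mu_1$, let $\zeta=\zeta(x_n)$ be a cut-off function, and let $\Psi$ be a primitive of $\zeta\mu_1$. The functions $\zeta(w_j-w_\infty)+a\Psi(x_n)$ show that $\zeta\lambda_j$ is almost compatible. Letting $\zeta\downarrow1_{[-d,d]}$ along a diagonal sequence, we get $\Lm\otimes(\mu_1\res[-d,d])\in\mathcal T$. Blowing this measure down, we conclude that
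\[
\Hn\res\{x_n=0\}\in\mathcal T .
\]
From now on $\lambda_j$ is an almost compatible sequence of the form \eqref{e:resc} with this limit, and $w_j\to a1_{\{x_n>0\}}$ in $L^1_{\mathrm{loc}}$. Shrinking $S_j$, we may assume that $\lambda_j$ is concentrated on $\{|x_n|\le\delta_j\}$, with $\delta_j\to0$. The constants $c$ below depend only on $n$ and $a$.

\medskip
\emph{Step 2. Good columns.}
Let $\pi(x)=x'$, and let $\zeta\in C_c^\infty((-1,1);[0,1])$ equal $1$ near $0$. We have $D_n(w_j\cdot e_n)=a_n\lambda_j+o(1)$, where $o(1)$ denotes measures whose total variation on bounded sets tends to zero. Multiplying by $\zeta(x_n)$ and integrating in $x_n$ gives
\[
a_n\,\pi_\#\lambda_j=-\Big(\int\zeta'(x_n)\,w_j\cdot e_n\,dx_n\Big)\Lm+o(1)=a_n\Lm+o(1).
\]
(In $BV$ one uses $w_j\cdot a$ instead.) Hence there are $R_j\to\infty$ and $\eps_j\to0$ such that the measure
\[
\kappa_j=\Big(|\pi_\#\lambda_j-\Lm|+\pi_\#\big(|Ew_j-P\lambda_j|\res\{|x_n|<R_j\}\big)\Big)\res(-R_j,R_j)^{n-1}
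\]
has mass less than $\eps_j^2$. Let $I_0=[0,1)^{n-1}$ and
\[
G_j=\{x'\in I_0:\kappa_j(B_r(x'))\le\eps_jr^{n-1}\text{ for all }r>0\}.
\]
By the maximal inequality, $\Lm(I_0\setminus G_j)\le c\eps_j$. For a dyadic cube $I\subset I_0$ we denote by $\ell(I)$ its side and by $|I|$ its measure. If $I$ meets $G_j$, then
\begin{equation}\label{e:column}
\lambda_j(I\times\R)\le(1+c\eps_j)|I| .
\end{equation}

Suppose now that $I_j$ meets $G_j$ and that $|t_j|\le1$. Translate and dilate so that $I_j\times\{t_j\}$ becomes $I_0\times\{0\}$, and divide the image of $\lambda_j$ by $|I_j|$. By the definition of $G_j$ the resulting sequence is almost compatible, and its limit points satisfy $\pi_\#\lambda_\infty\le\Lm$. Lemma~\ref{l:rigid} therefore yields
\begin{equation}\label{e:limit}
\begin{gathered}
\lambda_\infty=\Lm\otimes\mu_\infty+\lambda'',\qquad\mu_\infty(\R)\le1,\\
\lambda''(\overline{I_0}\times[-s,s])\le cs\quad\text{for all }s>0 .
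\end{gathered}
\end{equation}
Indeed, if $\lambda''\ne0$ it is a superposition of area measures on the hyperplanes $\{x\cdot a=\mathrm{const}\}$. These are not vertical, so the bound on $\pi_\#\lambda_\infty$ shows that their total weight is at most $1$. They are not horizontal either, so each of them meets $\overline{I_0}\times[-s,s]$ in a set of area at most $cs$.

\medskip
\emph{Step 3. Following the slip surface.}
Fix a small $\eta>0$, and set $K=\overline{I_0}\times[-2,2]$ and $H(I,t)=P\,\Hn\res(I\times\{t\})$. We call a dyadic cube $I\subset I_0$ \emph{active} if it meets $G_j$, if its parent is active (when $I\ne I_0$), and if there is a height $t_I$ with
\begin{equation}\label{e:active}
\lambda_j\big(I\times[t_I-\eta\ell(I),t_I+\eta\ell(I)]\big)\ge\tfrac34|I| .
\end{equation}
For large $j$ all these heights satisfy $|t_I|\le1$, and $I_0$ is active with $t_{I_0}=0$. We claim that, for large $j$, every active cube $I$ has the following two properties.
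\begin{itemize}
\item[(a)] If $J$ is a child of $I$, or a dyadic cube of the same size touching $I$, then
\[
\lambda_j\big(J\times(t_I-2\eta\ell(I),t_I+2\eta\ell(I))\big)\ge\tfrac23|J| .
\]
\item[(b)] For each child $J$ of $I$ there are $s_J\ge1/6$ and a smooth function $0\le\chi_J\le1$, supported in a box of the form $J\times[t-\eta\ell(J),t+\eta\ell(J)]$, such that
\[
\|\chi_JP\lambda_j-s_JH(J,t_I)\|_K\le c\eta|J| .
\]
\end{itemize}
If not, one of them fails along a subsequence for some cubes $I_j$. We rescale these cubes as in Step 2 and pass to a limit as in \eqref{e:limit}. By \eqref{e:active}, $\mu_\infty([-\eta,\eta])\ge3/4-c\eta\ge7/10$. Lower semicontinuity of the mass on open sets then gives (a) for large $j$.

Next, cover $[-\eta,\eta]$ by four intervals of length $\eta/2$. One of them has $\mu_\infty$-measure at least $1/6$. Let $0\le\psi\le1$ be smooth, equal to $1$ on this interval and supported in the concentric interval of length $\eta$. Then $s:=\int\psi\,d\mu_\infty\in[1/6,1]$. For a child $J$ of $I_0$ let $0\le\theta\le1$ be smooth and supported in the interior of $J$, with $\int_J(1-\theta)\,dx'\le\eta$ and $\int|\nabla\theta|\,dx'\le c$. Put
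\[
\chi=\theta(x')\psi(x_n),\qquad z=a\,\theta(x')\Big(\int_{(-\infty,x_n]}\psi\,d\mu_\infty-s1_{\{x_n>0\}}\Big).
\]
The function $z$ is supported in $J\times[-2\eta,2\eta]$. Hence the term of $Ez$ containing $\nabla\theta$ has mass at most $c\eta$, and by \eqref{e:limit} so does $\chi\lambda''$. It follows that
\[
|\chi P\lambda_\infty-sH(J,0)-Ez|(\R^n)\le c\eta .
\]
By Lemma~\ref{l:rigid}(i), property (b) holds for large $j$. This contradiction proves the claim.

Let $I$ be active, and let $J$ as in (a) be active too. Since $3/4+2/3>1$, \eqref{e:column} shows that the box in (a) meets the box in \eqref{e:active} for $J$. Thus
\begin{equation}\label{e:height}
|t_J-t_I|\le3\eta\ell(I).
\end{equation}
Summing over generations, $|t_J-t_I|\le6\eta\ell(I)$ for all active $J\subset I$.

Let $Z_k$ be the union of the boxes $\overline I\times[t_I-6\eta\ell(I),t_I+6\eta\ell(I)]$ over the active cubes of side $2^{-k}$. By \eqref{e:height} these compact sets decrease. Since $Z_k$ consists of at most $2^{k(n-1)}$ boxes of diameter at most $c2^{-k}$, their intersection has finite $\Hn$ measure. By (F1), $\lambda_j(Z_k)\to0$ as $k\to\infty$. This is where we use that we are dealing with a Cantor part. In view of \eqref{e:active} we can fix $k\ge1$, depending on $j$, such that the active cubes of side $2^{-k}$ have total measure at most $\eta$.

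\medskip
\emph{Step 4. Construction of $\phi$.}
Let $\mathcal P$ be the family of the maximal dyadic cubes in $I_0$ which are not active or have side $2^{-k}$. It is a finite partition of $I_0$, and each $J\in\mathcal P$ has an active parent $\hat J$. Let $\mathcal P_0$ consist of those $J\in\mathcal P$ which meet $G_j$ and are not active. The remaining cubes have total measure at most $\eta+c\eps_j\le2\eta$. For $J\in\mathcal P_0$ no height satisfies \eqref{e:active}, so that
\begin{equation}\label{e:stop}
\lambda_j(\spt\chi_J)<\tfrac34|J| .
\end{equation}

Define $\tau:\R^{n-1}\to\R$ by $\tau=t_{\hat J}$ on $J\in\mathcal P$ and $\tau=0$ outside $I_0$. Then $|\tau|\le6\eta$. Suppose that $J,J'\in\mathcal P$ touch and $\ell(J')\le\ell(J)$. The ancestor of $J'$ with side $\ell(\hat J)$ is active and touches or equals $\hat J$. Hence \eqref{e:height} gives $|t_{\hat J}-t_{\hat J'}|\le18\eta\ell(J)$. We charge the common face of $J$ and $J'$ to the larger cube and obtain
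\[
|D\tau|(\R^{n-1})\le c\eta+c\eta\sum_{J\in\mathcal P}\ell(J)^{n-1}\le c\eta .
\]
Testing with $z=a\,(1_{\{x_n>\tau(x')\}}-1_{\{x_n>0\}})$, we deduce that
\begin{equation}\label{e:steps}
\Big\|\sum_{J\in\mathcal P}H(J,t_{\hat J})-H(I_0,0)\Big\|_K\le c\eta .
\end{equation}
Finally let $\chi_0=\theta_0(x')\zeta(x_n)$, where $0\le\theta_0\le1$ is smooth, supported in the interior of $I_0$, and $\int\theta_0\,dx'\ge1-\eta$. By Lemma~\ref{l:rigid}(i), $\|\chi_0P\lambda_j-H(I_0,0)\|_K\le c\eta$ for large $j$. Combining this with (b) and \eqref{e:steps}, we see that
\[
\phi_j=\frac16\Big(\sum_{J\in\mathcal P_0}\frac{\chi_J}{s_J}-\chi_0\Big)
\qquad\text{satisfies}\qquad|\phi_j|\le1,\quad\|\phi_jP\lambda_j\|_K\le c\eta .
\]
Outside the supports of the $\chi_J$ we have $\phi_j=-\chi_0/6$. Thus \eqref{e:stop} gives, for small $\eta$ and large $j$,
\[
\int|\phi_j|\,d\lambda_j\ge\frac16\Big(\int\chi_0\,d\lambda_j-\frac34\Big)\ge\frac1{30}.
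\]
Since $\phi_j$ is supported in $I_0\times\R$ and $\lambda_j(I_0\times\R)\le2$, H\"older's inequality yields $\int\phi_j^2\,d\lambda_j\ge\frac1{60}\int|\phi_j|\,d\lambda_j$.

We return to the original variables and set $\phi=1_{S_j}\,\phi_j\circ T_j$. There is $z$, supported in $T_j^{-1}(K)$, with $|Ez-\phi P\lambda|(\R^n)\le c\eta\int|\phi|\,d\lambda$. The sets $T_j^{-1}(K)$ shrink to $x_0$. By continuity of $P(\cdot)$ on $S$, for large $j$ we may replace $P\lambda$ by $E^cw$ in this estimate. By (F3), $\|z\|_{L^1}\le cr_j\int|\phi|\,d\lambda$. It suffices to choose first $\eta$ small and then $j$ large.
\end{proof}

Theorem~\ref{t:mix} follows by an exhaustion argument, of the kind used for Lyapunov's convexity theorem and for narrow operators \cite{PP}.

\begin{proof}[Proof of Theorem~\ref{t:mix}]
Let $\lambda=|E^cw|$. For $\phi\in L^1(\lambda)$ set
\[
N(\phi)=\inf\{|Ez-\phi E^cw|(\Omega)+\|z\|_{L^1(\Omega)}:z\in BD(\Omega)\}.
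\]
This is a seminorm, and $N(\phi)\le\|\phi\|_{L^1(\lambda)}$. Fix $\delta\in(0,1/2)$. The functional
\[
\mathcal I(\psi)=\int\psi(1-\psi)\,d\lambda+\frac1\delta N(\psi-t)
\]
is continuous and nonnegative on the complete metric space $\{\psi\in L^1(\lambda):0\le\psi\le1\}$. By Ekeland's principle \cite{Ek} there is $\psi$ in this space with $\mathcal I(\psi)\le\mathcal I(t)\le\lambda(\Omega)$ and
\[
\mathcal I(\psi')\ge\mathcal I(\psi)-\frac\delta{120}\|\psi'-\psi\|_{L^1(\lambda)}\qquad\text{for all }\psi'.
\]
Suppose that $S=\{\delta\le\psi\le1-\delta\}$ has positive measure, and take $\phi$ from Proposition~\ref{p:split}. Averaging the last inequality over $\psi'=\psi\pm\delta\phi$, we get
\[
\frac{\delta^2}{60}\int|\phi|\,d\lambda\le\delta^2\int\phi^2\,d\lambda\le N(\phi)+\frac{\delta^2}{120}\int|\phi|\,d\lambda\le\Big(\eps+\frac{\delta^2}{120}\Big)\int|\phi|\,d\lambda .
\]
This is false for small $\eps$, so $\lambda(S)=0$. Consequently $N(1_{\{\psi>1/2\}}-t)\le2\delta\lambda(\Omega)$. Letting $\delta\to0$ we obtain (i) and (ii). They imply that $(1_{S_k}-t)E^cw\to0$ in distributions. Thus $t$ is the only weak$^*$ limit point of $1_{S_k}$, which is (iii).
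\end{proof}

\section{Pointwise form of the stress--strain pairing}\label{s:pair}

\begin{proof}[Proof of Theorem~\ref{t:pair}]
The statement is local. Multiplying by cut-off functions, we may assume that $A=\R^n$ and that $u$ and $\sigma$ have compact support. Constants may depend on $u$ and $\sigma$. Let $u_r=u*\varrho_r$. Then $[\sigma:Eu_r]=\sigma:e(u_r)\Ln$ converges to $[\sigma:Eu]$ in distributions, so that $|[\sigma:Eu]|\le\|\sigma\|_\infty|Eu|$. Write
\[
\lambda=|Eu|,\qquad Eu=P\lambda,\qquad[\sigma:Eu]=\theta\lambda,\qquad q_k=\sigma_k:P-\theta .
\]
The functions $q_k$ are uniformly bounded. We have to show that their Ces\`aro means tend to zero $\lambda$-a.e.

Mollification with $\varrho_r$ preserves affine maps. Poincar\'e's inequality on cubes of side comparable to $r$ therefore gives $\|u-u_r\|_{L^1}\le cr$. For smooth $\varphi$ and $r=r_k$ we have
\[
\int\varphi\,q_k\,d\lambda=\int\big(\varphi\,(\sigma*\varrho_r)-(\varphi\sigma)*\varrho_r\big):dEu+\int\varphi\,d[\sigma:E(u_r-u)] .
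\]
The first integrand is bounded by $cr\|\nabla\varphi\|_\infty$, and the second integral is estimated by \eqref{e:pair}. Hence
\begin{equation}\label{e:weak}
\Big|\int\varphi\,q_k\,d\lambda\Big|\le c\,r_k\,(\|\varphi\|_\infty+\|\nabla\varphi\|_\infty).
\end{equation}

Set $\ell_k=2^{k-k^2}$, so that $r_k/\ell_k=\ell_{k+1}/r_k=2^{-k}$. For $y\in[0,1]^n$ consider the grids of half-open cubes of side $\ell_k$ with a vertex at $y$; they are nested. Let $Y_k$ be the $2^{-k/2}\ell_k$-neighborhood of the faces of the $k$-th grid. The average of $\lambda(Y_k)$ over $y$ is at most $c2^{-k/2}$, so we can fix $y$ with $\sum_k\lambda(Y_k)<\infty$. Let $\mathbb E_k$ be the conditional expectation with respect to $\lambda$ and the $k$-th grid, and decompose
\[
q_k=\mathbb E_kq_k+(\mathbb E_{k+1}q_k-\mathbb E_kq_k)+(q_k-\mathbb E_{k+1}q_k).
\]

The sign of $\mathbb E_kq_k$ is constant on each cube of the $k$-th grid. Mollifying it at scale $2^{-k/2}\ell_k$ changes it only in $Y_k$. Thus \eqref{e:weak} gives
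\[
\int|\mathbb E_kq_k|\,d\lambda\le c\,\lambda(Y_k)+c\,2^{-k/2}.
\]
The right-hand side is summable, so the first term tends to zero $\lambda$-a.e.

The oscillation of $\sigma_k$ on a cube of side $\ell_{k+1}$ is at most $c2^{-k}$. The third term is therefore bounded by
\[
c\,\big(2^{-k}+|P-\mathbb E_{k+1}P|+|\theta-\mathbb E_{k+1}\theta|\big),
\]
which tends to zero $\lambda$-a.e.\ by martingale convergence.

The second terms form a bounded sequence $d_k$ of martingale differences. Hence $\sum_kd_k/k$ converges $\lambda$-a.e., and by Kronecker's lemma so do the Ces\`aro means of $d_k$, with limit zero. This proves the formula.

To conclude, let $\hat\sigma(x)$ be a limit point of the bounded sequence $\frac1M\sum_{k\le M}\sigma_k(x)$, chosen in a Borel way, for instance the lexicographically largest one. It does not depend on $u$, and it equals $\sigma(x)$ at Lebesgue points.
\end{proof}

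\section{Integral representation}\label{s:rep}

\subsection{Preliminaries}

In this section $F$ is as in Theorem~\ref{t:main}, and the constants $c$ depend on the dimensions and on $\beta$. By (v), the measure $F(u,\cdot)$ is the sum of a part absolutely continuous with respect to $\Ln$, a part absolutely continuous with respect to $|E^ju|$, and a part $F^c(u)$ of Cantor type. With $\omega_u=\Ln+|E^au|+|E^ju|$ we have
\begin{equation}\label{e:parts}
0\le F^c(u)\le\beta|E^cu|,\qquad F^c(u)\le F(u,\cdot)\le F^c(u)+\beta\omega_u .
\end{equation}
Every measure of Cantor type is singular with respect to $\omega_u$. Hence, for finite measures $m_1$, $m_2$ of Cantor type,
\begin{equation}\label{e:local}
m_1(A)\le m_2(A)+c\,\omega_u(A)\ \text{ for all open }A\quad\Longrightarrow\quad m_1\le m_2 .
\end{equation}

\subsection{The volume and surface terms}

These two terms are treated as in \cite{BFM,BFLM,ET,CFI}. We include the argument to show that (i)--(v) suffice.

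\begin{lemma}\label{l:fg}
There are nonnegative Borel functions $f$ and $g$ such that, for all $u\in BD(\Omega)$,
\[
F(u,\cdot)=f(x,\nabla u)\,\Ln+g(x,[u],\nu_u)\,\Hn\res J_u+F^c(u).
\]
\end{lemma}

\begin{proof}
Adding $|Eu|$ to $F$ preserves the hypotheses. We may thus assume that $F(u,\cdot)\ge|Eu|$; at the end we subtract $|\xi^{\mathrm{sym}}|$ and $|z\odot\nu|$ from the densities and take positive parts. For an open ball $B\subset\Omega$ let
\[
m(u,B)=\inf\{F(v,B):v\in BD(\Omega),\ v-u\text{ has compact support in }B\}.
\]
Set $\Lambda=\Ln+|Eu|$. We first show that
\begin{equation}\label{e:global}
F(u,B_r(x))-m(u,B_r(x))=o\big(\Lambda(B_r(x))\big)\qquad\text{for $\Lambda$-a.e.\ }x .
\end{equation}
Otherwise there are $t>0$ and a set of positive outer measure whose points are centers of arbitrarily small balls $B$ with $F(u,B)-m(u,B)>t\Lambda(B)$. Shrinking such a ball slightly, we can arrange that $\Lambda(\partial B)=0$. By the Vitali--Besicovitch theorem there is $\gamma>0$ such that, for each $\delta>0$, finitely many disjoint balls of this kind have radii less than $\delta$ and total $\Lambda$-measure at least $\gamma$. Replacing $u$ in each of them by a good competitor, we get $u_\delta$ with $F(u_\delta,\Omega)\le F(u,\Omega)-t\gamma$. By (F3) and coercivity, $\|u_\delta-u\|_{L^1}\le c\delta F(u,\Omega)$. This contradicts (ii).

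Next, let $u,u'\in BD(\Omega)$ and $s\in(0,1)$, and consider concentric balls. Interpolating between $u$ and $u'$ with a cut-off function in $B_r\setminus B_{sr}$, we obtain from (v)
\begin{equation}\label{e:glue}
m(u',B_r)\le m(u,B_{sr})+c\,(\Ln+|Eu|+|Eu'|)(B_r\setminus B_{sr})+\frac{c\,\|u-u'\|_{L^1(B_r)}}{(1-s)r}.
\end{equation}
Let $u_\xi(y)=\xi y$ and $u_{x,z,\nu}(y)=z1_{\{(y-x)\cdot\nu>0\}}$, and define
\[
f(x,\xi)=\limsup_{k\to\infty}\frac{m(u_\xi,B_{1/k}(x))}{\Ln(B_{1/k})},\qquad
g(x,z,\nu)=\limsup_{k\to\infty}\frac{m(u_{x,z,\nu},B_{1/k}(x))}{\Hn(B_{1/k}\cap\nu^\perp)} .
\]
Each competitor agrees with the datum near the boundary, so the same interpolation shows that the numerators are upper semicontinuous in $(x,\xi)$ and in $(x,z,\nu)$. Hence $f$ and $g$ are Borel functions.

For $\Ln$-a.e.\ $x$, the map $u'(y)=u(x)+\nabla u(x)(y-x)$ satisfies $\|u-u'\|_{L^1(B_r(x))}=o(r^{n+1})$ by \cite[Theorem 7.4]{ACD}, and $|Eu|(B_r(x))/r^n$ has a finite limit. For $\Hn$-a.e.\ $x\in J_u$, the map $u'=u^-(x)+u_{x,[u](x),\nu_u(x)}$ satisfies $\|u-u'\|_{L^1(B_r(x))}=o(r^n)$, and $|Eu|(B_r(x))/r^{n-1}$ has a finite limit. In both cases we apply \eqref{e:glue} to the pairs $(u,u')$ and $(u',u)$, divide by $r^n$ or $r^{n-1}$ respectively, and let first $r\to0$ and then $s\to1$. By \eqref{e:global} and (iv), the density of $F(u,\cdot)$ at $x$ is $f(x,\nabla u(x))$ in the first case and $g(x,[u](x),\nu_u(x))$ in the second.
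\end{proof}

\subsection{Continuity and convexity of the Cantor term}

We first show that $F^c(u)$ depends only on $E^cu$. This requires some care, because $F$ is not invariant under rigid motions and the local rotations of a $BD$ function may be much larger than its strain.

\begin{lemma}\label{l:lip}
For $u,v\in BD(\Omega)$ one has $|F^c(u)-F^c(v)|\le c\,|E^c(u-v)|$ as measures.
\end{lemma}

\begin{proof}
We start by observing that, if $Q\subset\Omega$ is an open cube and $p$ is a rigid motion with gradient $W$, then
\begin{equation}\label{e:rot}
F(u+p,Q)\le F(u,Q)+c|W|\Ln(Q).
\end{equation}
Indeed, approximate $p$ uniformly by functions $p_\delta$ which are constant on the cells of finer and finer grids with $|Eu|$-negligible faces. By (iii)--(v), $F(u+p_\delta,Q)\le F(u,Q)+\beta|Ep_\delta|(Q)$, and \eqref{e:rot} follows from (ii).

Let $w=v-u$ and $\Lambda=|E^cu|+|E^cv|$, and write $F^c(v)-F^c(u)=q\Lambda$. Fix a translated dyadic system whose faces are negligible for $|Eu|+|Ev|$, and let $Q_0\subset\subset\Omega$ be one of its open cubes, with $\Lambda(Q_0)>0$. For $T>\Lambda(Q_0)/\Ln(Q_0)$ consider the maximal dyadic cubes $Q\subset Q_0$ with $\Lambda(Q)>T\Ln(Q)$. Since $\Lambda$ is singular, they cover $\Lambda$-almost all of $Q_0$. Moreover
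\[
\Lambda(Q)\le2^nT\Ln(Q),\qquad\sum_Q\Ln(Q)\le\Lambda(Q_0)/T .
\]
Let $p_Q$ and $W_Q$ be associated with $w$ as in (F3). If $|W_Q-W_{Q_0}|>2t$, then almost everywhere in $Q$ the matrix $\nabla w$ is at distance greater than $t$ from $W_Q$ or from $W_{Q_0}$. By (F3), the cubes with this property have total volume at most $c|Ew|(Q_0)/t$. We choose
\[
t=1+c_1T\,|Ew|(Q_0)/\Lambda(Q_0)
\]
with $c_1=c_1(n)$ so large that their $\Lambda$-measure is at most $\Lambda(Q_0)/4$. Among the other cubes we select a finite family $\mathcal Q_T$, with union $U_T$, such that $\Lambda(U_T)\ge\Lambda(Q_0)/2$. Then
\begin{equation}\label{e:sumrot}
\sum_{Q\in\mathcal Q_T}|W_Q|\Ln(Q)\le c|Ew|(Q_0)+(2+|W_{Q_0}|)\frac{\Lambda(Q_0)}T .
\end{equation}
(In $BV$ all $W_Q$ vanish, and no selection is needed.)

Let $v_T=u+p_Q$ in each $Q\in\mathcal Q_T$, and $v_T=v$ elsewhere. By (F3), $v_T\to v$ in $L^1$ as $T\to\infty$, and the strain of $v_T$ on the faces of these cubes has mass at most $c|Ew|(Q_0)$. From (iii), (v), \eqref{e:rot} and \eqref{e:sumrot} we get
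\[
F(v_T,Q_0)-F(v,Q_0)\le F(u,U_T)-F(v,U_T)+c|Ew|(Q_0)+o(1)\qquad\text{as }T\to\infty .
\]
By (ii), the lower limit of the left-hand side is nonnegative. Hence, for every number $q_0\ge0$,
\[
\tfrac12q_0\Lambda(Q_0)\le\big|F(v,\cdot)-F(u,\cdot)-q_0\Lambda\big|(Q_0)+c|Ew|(Q_0).
\]
Let $x$ be a $\Lambda$-typical point with $q(x)>0$. We take $q_0=q(x)$, divide by $\Lambda(Q_0)$, and let $Q_0$ shrink to $x$. This gives $q(x)\le c\,\frac{d|E^cw|}{d\Lambda}(x)$. Exchanging $u$ and $v$ concludes the proof.
\end{proof}

\begin{proposition}\label{p:convex}
For all $u,w\in BD(\Omega)$ and $t\in(0,1)$,
\[
F^c(u+tw)\le(1-t)F^c(u)+tF^c(u+w).
\]
\end{proposition}

\begin{proof}
Take $S_k$ and $z_k$ from Theorem~\ref{t:mix} and set $u_k=u+tw+z_k$. Then $u_k\to u+tw$ in $L^1$. Up to errors which tend to zero in total variation, $E^cu_k$ equals $E^c(u+w)$ on $S_k$ and $E^cu$ on $\Omega\setminus S_k$, while $\omega_{u_k}$ equals $\omega_{u+tw}$. By Lemma~\ref{l:lip}, again up to such errors,
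\[
F^c(u_k)=F^c(u)+1_{S_k}\big(F^c(u+w)-F^c(u)\big).
\]
By the same lemma, the measure in parentheses has a bounded density with respect to $|E^cw|$. Therefore (ii), \eqref{e:parts} and Theorem~\ref{t:mix}(iii) yield, for every open set $A$,
\begin{align*}
F^c(u+tw)(A)&\le\liminf_{k\to\infty}F(u_k,A)\\
&\le(1-t)F^c(u)(A)+tF^c(u+w)(A)+\beta\omega_{u+tw}(A).
\end{align*}
We conclude by \eqref{e:local}.
\end{proof}

\subsection{Identification of the Cantor term}

The next lemma produces admissible stresses. The idea of recovering a convex local functional from countably many affine minorants is classical, compare \cite{BoDM}. Here it is applied to a convex functional which has the same Cantor term as $F$.

\begin{lemma}\label{l:dual}
Let $Q\subset\subset\Omega$ be an open cube. There are Borel fields $\hat\sigma_k:Q\to\Sym$, with $|\hat\sigma_k|\le\beta$, and finite positive measures $\mu_k$ on $Q$, $k\in\mathbb N$, such that for every $u\in BD(\Omega)$
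\begin{gather}
\hat\sigma_k:E^cu-\mu_k\le F^c(u)\qquad\text{as measures on }Q,\label{e:minor}\\
F^c(u)(Q)\le\sup_k\,(\hat\sigma_k:E^cu-\mu_k)(Q)+\beta\omega_u(Q).\label{e:major}
\end{gather}
\end{lemma}

\begin{proof}
We extend functions in $BD(Q)$ by zero; by (iii), $F(u,\cdot)\res Q$ does not depend on the extension. Consider the space of measures on $Q$
\[
Y=\{Eu+\gamma\Ln:u\in BD(Q),\ \gamma\in L^1(Q;\Sym)\},
\]
and define
\[
\Phi(Eu+\gamma\Ln)=F^c(u)(Q)+\beta|E^ju|(Q)+\beta\int_Q|e(u)+\gamma|\,dx .
\]
This functional is well defined by Lemma~\ref{l:lip} and convex by Proposition~\ref{p:convex}. Moreover $0\le\Phi(m)\le\beta|m|(Q)$.

Let $\overline\Phi$ be the lower semicontinuous envelope in $L^1(Q;\R^n)$ of the map $u\mapsto\Phi(Eu)$, extended by $\infty$ outside $BD(Q)$. By \eqref{e:parts}, $F(u,Q)\le\Phi(Eu)+\beta\Ln(Q)$. By (ii) the same holds with $\overline\Phi(u)$ in place of $\Phi(Eu)$. Since $\overline\Phi$ is convex and $L^1$ is separable, $\overline\Phi$ is the supremum of countably many continuous affine functions. We obtain $b_k\in L^\infty(Q;\R^n)$ and $c_k\in\R$ such that, for all $u\in BD(Q)$,
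\begin{equation}\label{e:affine}
F(u,Q)-\beta\Ln(Q)\le\sup_k\Big(\int_Qb_k\cdot u\,dx-c_k\Big)\le\Phi(Eu).
\end{equation}

We fix $k$. The second inequality shows that $c_k\ge0$ and that $b_k$ is orthogonal to the rigid motions. Thus $Eu\mapsto\int_Qb_k\cdot u\,dx$ is a linear functional on a subspace of $Y$, dominated by $\Phi+c_k$. By the Hahn--Banach theorem it extends to a linear functional $L$ on $Y$ with $L\le\Phi+c_k$. By scaling, $|L(m)|\le\beta|m|(Q)$. The restriction of $L$ to $L^1$ is then given by some $\sigma\in L^\infty(Q;\Sym)$ with $|\sigma|\le\beta$, and testing with $u\in C_c^\infty(Q;\R^n)$ gives $\Div\sigma=-b_k$.

Let $\hat\sigma_k$ be the representative of $\sigma$ from Theorem~\ref{t:pair}. For $\varphi\in C_c^\infty(Q)$ and $u\in BD(Q)$ the measure $\varphi Eu=E(\varphi u)-(u\odot\nabla\varphi)\Ln$ belongs to $Y$, and by \eqref{e:pair}
\begin{equation}\label{e:L}
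L(\varphi Eu)=\int\varphi\,d[\sigma:Eu]=\int\varphi\,\hat\sigma_k:dEu .
\end{equation}
Letting $\varphi\uparrow1$, we find
\begin{equation}\label{e:total}
\int_Qb_k\cdot u\,dx=\int_Q\hat\sigma_k:dEu\le(\hat\sigma_k:E^cu)(Q)+\beta(|E^au|+|E^ju|)(Q).
\end{equation}

Now let $u_1,\dots,u_M\in BD(Q)$, and let $K_1,\dots,K_M\subset Q$ be disjoint compact sets with $\omega_{u_i}(K_i)=0$. Choose functions $\varphi_i\in C_c^\infty(Q;[0,1])$ with disjoint supports, decreasing to $1_{K_i}$. We apply $L\le\Phi+c_k$ to $\sum_i\varphi_iEu_i$, whose Cantor part is that of $\sum_i\varphi_iu_i$. Passing to the limit by \eqref{e:L} and Lemma~\ref{l:lip}, we get
\[
\sum_{i=1}^M\big(\hat\sigma_k:E^cu_i-F^c(u_i)\big)(K_i)\le c_k .
\]
By inner regularity, the least upper bound of any finite number of the measures $(\hat\sigma_k:E^cu-F^c(u))^+$, $u\in BD(Q)$, has mass at most $c_k$. Hence the whole family has a least upper bound $\mu_k$, and $\mu_k(Q)\le c_k$. This proves \eqref{e:minor}. Inequality \eqref{e:major} follows from \eqref{e:affine}, \eqref{e:total} and $\mu_k(Q)\le c_k$.
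\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Lemma~\ref{l:fg} it remains to represent $F^c$. We apply Lemma~\ref{l:dual} to all open dyadic cubes $Q\subset\subset\Omega$ and extend the resulting fields and measures by zero. We arrange them in one sequence $(\hat\sigma_i,\mu_i)$, to which we add the pair $(0,0)$. Let
\[
\mu=\sum_i\frac{2^{-i}\mu_i}{1+\mu_i(\Omega)},
\]
write $\mu_i=\gamma_i\mu$ with Borel functions $\gamma_i:\Omega\to[0,\infty)$, and define
\begin{equation}\label{e:h}
h(x,\xi)=\sup_i\big(\hat\sigma_i(x):\xi-\gamma_i(x)\big).
\end{equation}
Then $h$ is Borel, convex in $\xi$, and $0\le h(x,\xi)\le\beta|\xi|$. Its recession function is $h^\infty(x,\xi)=\sup_i\hat\sigma_i(x):\xi$.

Let $\mathcal C(u)$ be the measure given by the second line of \eqref{e:rep}. Computing densities with respect to $\mu+|E^c_\perp u|$, we see that $\mathcal C(u)$ is the least upper bound of the measures $\hat\sigma_i:E^cu-\mu_i$. Thus \eqref{e:minor} gives $0\le\mathcal C(u)\le F^c(u)$, and \eqref{e:major} gives
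\[
F^c(u)(Q)\le\mathcal C(u)(Q)+\beta\omega_u(Q)
\]
for all open dyadic cubes $Q\subset\subset\Omega$. By (F1), $F^c(u)$ does not charge their faces. The last inequality therefore extends to all open sets, and \eqref{e:local} yields $F^c(u)=\mathcal C(u)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:gamma}]
We use the localization method of \cite{DM93}. By \cite[Theorem 16.9]{DM93} a subsequence $\overline\Gamma$-converges to a functional $F$. It is lower semicontinuous, and it inherits locality and invariance under addition of constants. Approximating $u$ strictly by smooth functions in $A$, one bounds the upper $\Gamma$-limit by $\beta(\Ln(A)+|Eu|(A))$.

For $u,v\in SBD$ and a cut-off function $\chi$, the energy of $\chi u+(1-\chi)v$ in the transition layer is bounded by the mass of
\[
\beta\big(\Ln+|Eu|+|Ev|+|\nabla\chi||u-v|\Ln\big)
\]
there. By coercivity, averaging over many disjoint layers gives the fundamental estimate, uniformly in $k$. By \cite[Theorems 18.5 and 18.7]{DM93}, for $u\in BD(\Omega)$ the set function $F(u,\cdot)$ extends to a Borel measure, and $F(u,A)$ is the $\Gamma$-limit for every open $A$. Theorem~\ref{t:main} now applies.
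\end{proof}

\begin{remark}\label{r:mu}
In general one cannot take $\mu=0$. Let $\Omega=(0,1)^n$, let $v(x)=\mathfrak c(x_1)$ with $\mathfrak c$ the Cantor function, and set
\[
F(u,B)=|Eu|(B)+(D_1u_1-D_1v)^+(B).
\]
This functional satisfies (i)--(v). For $u=tve_1$ with $t>0$ the strain is purely of Cantor type, and $F(u,\Omega)=t+(t-1)^+$. With $\mu=0$, the right-hand side of \eqref{e:rep} would be linear in $t$.
\end{remark}

\begin{remark}
Suppose that $F^c(tu)=tF^c(u)$ for all $t>0$ and all $u$. Applying \eqref{e:rep} to $tu$ and letting $t\to\infty$, we find that the Cantor term takes the familiar form
\[
\int_Bh^\infty\Big(x,\frac{dE^cu}{d|E^cu|}\Big)d|E^cu| .
\]
Even then it is not determined by $f$. For instance, $F(u,B)=\int_Bq\,d|Eu|$ satisfies (i)--(v) if $q=1$ on a closed Lebesgue null set and $q=2$ elsewhere.
\end{remark}

\begin{remark}
Formula \eqref{e:h} can be read as a principle of maximal plastic work. For every functional satisfying (i)--(v), the energy of diffuse singular slip is the largest work done by a fixed countable family of stress fields, each reduced by a fixed cost.
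\end{remark}

\end{document}
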